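\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.2in]{geometry}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\TT{\mathbb{T}}
\newcommand\Sph{\mathbb{S}}
\newcommand\p{\partial}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\cI{\mathcal{I}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cT{\mathcal{T}}
\newcommand\cU{\mathcal{U}}
\newcommand\cW{\mathcal{W}}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\Vol{Vol}
\DeclareMathOperator\WF{WF}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\Id{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
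\numberwithin{equation}{section}

\title[Sharp remainders for phase shifts]{Sharp remainder estimates for the distribution of phase shifts of potentials with polynomial decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gell-Redman and Hassell proved that the rescaled eigenvalue counting measure of the semiclassical scattering matrix converges as $h\to0$, for smooth potentials on $\RR^d$ with $V(x)\sim|x|^{-\alpha}v_0(\hat x)$ and $\alpha>d$. We find the optimal rate of convergence for all $d\ge2$ and $\alpha>1$, with no assumption on the classical dynamics. In one borderline case, with $\alpha=d-1$, our bound contains a logarithm, and we show that it is false without one. Under non-periodicity assumptions we also determine the second term of the asymptotics.

The proof rests on a trace formula for very high powers of the scattering matrix, uniform in the impact parameter. It yields a Weyl law with an explicit classical remainder for every short range symbol $V$.
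\end{abstract}

\maketitle

\section{Introduction}

Let $H=H_0+V$, with $H_0=h^2\Delta\ge0$, be a semiclassical Schr\"odinger operator on $\RR^d$, $d\ge2$. The potential is smooth and real, and for some $\alpha>1$ and all multi-indices $\nu$,
\begin{equation}\label{symbol}
|\p^\nu V(x)|\le C_\nu\la x\ra^{-\alpha-|\nu|}.
\end{equation}
Except in Theorem~\ref{general}, we also assume that for some $\epsilon>0$ and $|x|\ge1$,
\begin{equation}\label{homog}
V=V_0+W,\qquad V_0(x)=\frac{v_0(\hat x)}{|x|^{\alpha}},\qquad |\p^\nu W(x)|\le C_\nu|x|^{-\alpha-\epsilon-|\nu|},
\end{equation}
where $\hat x=x/|x|$ and $v_0$ is smooth. Throughout,
$$
n=d-1,\qquad \gamma=\frac{n}{\alpha-1},\qquad \sigma=\min(\alpha,\epsilon).
$$

Let $\cW_\pm$ be the strong limits of $e^{itH/h}e^{-itH_0/h}$ as $t\to\pm\infty$. After the semiclassical Fourier transform, $\cW_+^*\cW_-$ acts separately on each sphere $|\xi|=\sqrt E$. Its action on the unit sphere is the scattering matrix $S_h$, a unitary operator on $L^2(\Sph^n)$ with $S_h-\Id$ compact. Other positive energies reduce to $E=1$ by scaling. For a subset $I$ of the unit circle $\TT$, let $N_h(I)$ be the number of eigenvalues of $S_h$ in $I$, with multiplicity, and put $\mu_h=h^{\alpha\gamma}N_h$.

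We identify $M=T^*\Sph^n$ with the set of oriented lines $\{(\omega,\eta):|\omega|=1,\ \eta\perp\omega\}$, with volume $d\omega\,d\eta$, and write $M^\circ=\{\eta\ne0\}$. The X-ray transform
$$
g(\omega,\eta)=-\frac12\int_\RR V_0(\eta+t\omega)\,dt
$$
is homogeneous of degree $1-\alpha$ on $M^\circ$. Define $\mu(I)=(2\pi)^{-n}\Vol\{e^{ig}\in I\}$. On $\TT\setminus\{1\}$ this is the pushforward under $\theta\mapsto e^{i\theta}$ of the homogeneous measure
$$
\frac{a_\pm}{(2\pi)^{n}}|\theta|^{-\gamma-1}d\theta\quad(\pm\theta>0),\qquad a_\pm=\frac1{\alpha-1}\int_{|\eta|=1,\ \pm g>0}|g|^\gamma .
$$
We call $g$ \emph{nondegenerate} if $dg$ vanishes nowhere on $M^\circ$. By Euler's identity this is a condition only at the zeros of $g$. It holds when $v_0$ has no zeros. By Sard's theorem it also holds for $v_0+c$, for any $v_0$ and almost every constant $c$.

\medskip
\noindent\textbf{Main Theorem:}
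{\itshape Let $d\ge2$, $\alpha>1$ and $\epsilon>0$, and let $V$ satisfy \eqref{homog}. Fix a closed arc $J\subset\TT\setminus\{1\}$, and let $D(h)$ be the supremum of $|\mu_h(I)-\mu(I)|$ over closed arcs $I\subset J$. Put
$$
\beta_1=\frac{\sigma}{\alpha-1}\min\Big(1,\frac{n}{\alpha+\sigma-1}\Big),\qquad \beta_2=\frac{\min(\sigma,n)}{\alpha-1}.
$$
\begin{enumerate}
\item[(a)] $D(h)=O(h^{\beta_1})$ as $h\to0$.
\item[(b)] If $g$ is nondegenerate, then $D(h)=O(h^{\beta_2})$, except in the case $\alpha=n\le\epsilon$, where $D(h)=O(h^{\beta_2}\log(1/h))$.
\item[(c)] Both exponents are optimal for every $d,\alpha,\epsilon$. That is, there are $V$ and $J$ with $\liminf h^{-\beta_1}D(h)>0$, and there are $V$ and $J$, with $g$ nondegenerate, for which $\liminf h^{-\beta_2}D(h)>0$. When $\alpha=n\le\epsilon$, the latter can be chosen so that $h^{-\beta_2}D(h)\to\infty$.
\end{enumerate}}
\medskip

Parts (a) and (b) are deduced in Section~\ref{sec:main} from two propositions established in Sections~\ref{sec:traces} and~\ref{sec:count}. Part (c) is proved in Section~\ref{sec:opt}. We do not determine the exact order of $D(h)$ in the exceptional case. In terms of the counting function, a special case of (b) reads as follows.

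\begin{corollary}\label{counting}
If $g$ is nondegenerate and $\epsilon\ge\min(\alpha,d-1)$, then uniformly for arcs $I\subset J$,
$$
N_h(I)=h^{-\frac{\alpha(d-1)}{\alpha-1}}\mu(I)+
\begin{cases}
O\big(h^{-\frac{\alpha(d-2)}{\alpha-1}}\big),&1<\alpha<d-1,\\
O\big(h^{-(d-1)}\log(1/h)\big),&\alpha=d-1,\\
O\big(h^{-(d-1)}\big),&\alpha>d-1.
\end{cases}
$$
\end{corollary}

Behind these estimates is a Weyl law that needs neither homogeneity nor nondegeneracy. For large $|\eta|$, let $(x(t),\xi(t))$ solve $\dot x=2\xi$, $\dot\xi=-\nabla V(x)$, with $x(t)-2t\omega\to\eta$ and $\xi(t)\to\omega$ as $t\to-\infty$. The \emph{scattering map} $\kappa_0$ sends $(\omega,\eta)$ to the line $(\omega_+,\eta_+)$ to which this trajectory is asymptotic as $t\to+\infty$. Define
\begin{equation}\label{Gdef}
G(\omega,\eta)=\int_\RR\big[(\xi(t)-\omega)\cdot(\xi(t)-\omega_+)-V(x(t))\big]\,dt .
\end{equation}

\begin{theorem}\label{general}
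Assume only \eqref{symbol}, and let $R_0$ be large. For each $J$ as above there is $C$ such that, for small $h$ and all closed arcs $I\subset J$,
\begin{multline*}
\Big|(2\pi h)^nN_h(I)-\Vol\{|\eta|\ge R_0:\ e^{iG/h}\in I\}\Big|\\
\le C\int_{R_0\le|\eta|\le Ch^{-1/(\alpha-1)}}\Big(|\eta|^{-\alpha}+\sum_{z\in\p I}\big\la|\eta|^\alpha|e^{iG/h}-z|\big\ra^{-2}\Big)\,d\omega\,d\eta .
\end{multline*}
\end{theorem}

The remainders in Corollary~\ref{counting} can be improved when there are few periodic orbits. Set
$$
g_1(\omega,\eta)=\frac1{16}\iint_{\RR^2}|t-s|\,\nabla V_0(\eta+t\omega)\cdot\nabla V_0(\eta+s\omega)\,ds\,dt .
$$
If $\alpha<n$ and $g$ is nondegenerate, let $\mu_1$ be the pushforward to $\TT\setminus\{1\}$ of the signed measure
\begin{equation}\label{mu1}
\frac{b_\pm}{(2\pi)^{n}}|\theta|^{-\gamma_1-1}d\theta\quad(\pm\theta>0),\qquad b_\pm=\frac{\pm\gamma_1}{\alpha-1}\int_{|\eta|=1,\ \pm g>0}g_1|g|^{\gamma_1-1},
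\end{equation}
where $\gamma_1=(n-\alpha)/(\alpha-1)$.

\begin{theorem}\label{second}
Assume \eqref{homog}, with $g$ nondegenerate, and fix a closed arc $I\subset\TT\setminus\{1\}$.
\begin{enumerate}
\item[(i)] Suppose that $\alpha<d-1$, that $\epsilon>\alpha$, and that the periodic orbits of the Hamilton flow of $g$ form a null set in $M^\circ$. Then
$$
N_h(I)=h^{-\frac{\alpha(d-1)}{\alpha-1}}\mu(I)+h^{-\frac{\alpha(d-2)}{\alpha-1}}\big(\mu_1(I)+o(1)\big).
$$
\item[(ii)] Suppose that $\alpha,\epsilon>d-1$, that the energy $1$ is nontrapping (so $\kappa_0$ is defined on all of $M$), and that the periodic points of $\kappa_0$ form a null set. Then
$$
N_h(I)=h^{-\frac{\alpha(d-1)}{\alpha-1}}\mu(I)+o(h^{-(d-1)}).
$$
\end{enumerate}
\end{theorem}

Examples in Section~\ref{sec:opt} show that neither hypothesis on periodic orbits can be dropped. Our results should be compared with the main theorem of Gell-Redman and Hassell, which in the present notation is the following.

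\begin{theorem}[\cite{GH}]\label{GHthm}
If $V$ satisfies \eqref{homog} with $\alpha>d$, then $\int f\,d\mu_h\to\int f\,d\mu$ for every continuous $f$ on $\TT$ supported away from $1$.
\end{theorem}

There are three main differences.
\begin{itemize}
\item Theorem~\ref{GHthm} gives no rate. Part (a) gives the best possible rate under the same conditions on $v_0$ and $W$, and it does so throughout the short range $\alpha>1$.
\item The proof in \cite{GH} computes $\Tr(S_h^k-\Id)$ for each fixed $k$. We compute microlocalized traces for $k$ as large as a negative power of $h$. The operator $S_h-\Id$ need not be trace class.
\item Periodic orbits have no effect on the limit $\mu$, but they affect the next order. For $\alpha<d-1$ the relevant dynamics is the flow of $g$. For $\alpha>d-1$ it is the scattering map, as for compactly supported potentials.
\end{itemize}

The threshold $\alpha=d-1$ has a simple heuristic explanation. Lines at distance about $R$ from the origin carry about $(R/h)^n$ states. After rescaling, $\kappa_0$ moves these lines by $O(R^{-\alpha})$, so its first $cR^\alpha$ iterates stay close to the identity. The traces of this many powers of $S_h$ resolve the spectrum to within $R^{-\alpha}$, which leaves $h^{-n}R^{n-\alpha}$ eigenvalues undetermined. We must sum this over dyadic $R$ between $1$ and
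$$
R_h=h^{-1/(\alpha-1)},
$$
beyond which $e^{iG/h}$ is close to $1$. The largest scale dominates when $\alpha<n$, and the smallest when $\alpha>n$.

The main difficulty is that the phase function of $S_h^k$ is not $kG$, and for large $k$ the difference may far exceed $h$. We show that this difference is quadratic in $dG$ and is a smooth function of $kR^{-\alpha}$. It can then be removed exactly by a change of variables, however degenerate the critical points of $G$ may be.

For compactly supported potentials, the distribution of phase shifts was studied in \cite{DGHH,GHZ,In}, and the dynamical hypotheses of Theorem~\ref{second}(ii) are those of \cite{GHZ}. Central potentials with power decay are treated in \cite{SY}. The X-ray transform also governs the spectrum near $1$ at fixed $h$ \cite{BY,Na} and the high energy limit \cite{BP}. The function $g_1$ is the second order eikonal correction known in physics \cite{Wa,KKKL}.

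We borrow several ideas. The use of traces of powers follows \cite{GHZ,GH}. The Tauberian and non-periodicity arguments are those of H\"ormander \cite{Ho} and Duistermaat and Guillemin \cite{DG}, with a majorant taken from Safarov \cite{Sa}. Rescaling on dyadic regions is familiar from Ivrii's work \cite{Iv}, and remainders expressed as volumes of thin energy shells occur for self-adjoint operators in \cite{Zi}. The time dependent cutoff of the potential is a standard device in scattering theory \cite{DeG}. The change of variables comes from Tougeron's implicit function argument \cite{To}.

\section{The scattering matrix at large impact parameter}\label{sec:S}

We use the semiclassical calculus as presented in \cite{Zw}, and write $a^w$ for Weyl quantization. For a large parameter $R$ put
$$
\hbar=h/R,\qquad \delta=R^{-\alpha},\qquad \lambda=\delta/\hbar=(R_h/R)^{\alpha-1},\qquad p_R(\omega,\eta)=R^{\alpha-1}G(\omega,R\eta).
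$$
Thus $G(\omega,R\eta)/h=\lambda p_R(\omega,\eta)$. A dilation turns $H$ into $\hbar^2\Delta+V(Rx)$ and leaves $S_h$ unchanged. We work in these variables, with semiclassical parameter $\hbar$. All estimates are uniform for $R\ge R_0$ and $h\le h_0$. Since $R\le\hbar^{-1}$, powers of $R$ are absorbed by $O(\hbar^\infty)$.

\subsection{The classical scattering map}
Fix a compact set $\Omega\subset\{(y,\xi)\in\RR^{2d}:y\wedge\xi\ne0\}$, as large as we need; $R_0$ may depend on it. There is $c_0>0$ such that $|y+2t\xi|\ge8c_0\la t\ra$ on $\Omega$ for all $t$. Take a smooth function $\vartheta$ equal to $0$ on $[0,c_0]$ and to $1$ on $[2c_0,\infty)$, and set
$$
U(t,x)=V(Rx)\,\vartheta(|x|/\la t\ra),\qquad q(t,y,\xi)=U(t,y+2t\xi).
$$
By \eqref{symbol}, on all of $\RR^{2d}$,
\begin{equation}\label{qest}
|\p_y^\nu\p_\xi^{\nu'}q|\le C_{\nu\nu'}\,\delta\la t\ra^{-\alpha-|\nu|}.
\end{equation}
This bound is integrable in $t$. Hence the Hamilton flow $\Phi_t$ of $q$, started at $t=-\infty$, exists up to $t=+\infty$, and $\Phi_t-\Id=O(\delta)$ with all derivatives. Let $\kappa=\Phi_{+\infty}$.

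For a trajectory $(y(t),\xi(t))$ from $(y_0,\xi_0)$ to $(y_1,\xi_1)=\kappa(y_0,\xi_0)$, let $(\bar y,\bar\xi)$ be the average of the endpoints, and define
$$
\cG(y_0,\xi_0)=\int_\RR\big[(\xi-\bar\xi)\cdot\dot y-q\big]\,dt .
$$
The differential of the action $\int(\xi\cdot\dot y-q)\,dt$ is $\xi_1\cdot dy_1-\xi_0\cdot dy_0$. Therefore
\begin{equation}\label{dG}
d\cG=(\xi_1-\xi_0)\cdot d\bar y-(y_1-y_0)\cdot d\bar\xi .
\end{equation}
The equations of motion are $\dot y=2t\nabla U$, $\dot\xi=-\nabla U$. Iterating them once gives, with all derivatives,
\begin{equation}\label{Gexp}
\cG=-\int_\RR q\,dt+\iint_{s<t}(t-s)\,\nabla U(t,y+2t\xi)\cdot\nabla U(s,y+2s\xi)\,ds\,dt+O(\delta^3).
\end{equation}

On $\Sigma=\{|\xi|=1\}$ we use coordinates $(w,s)\in M\times\RR$, where $w=(\omega,\eta)$ and $(y,\xi)=(\eta+s\omega,\omega)$. As a covector on the sphere, $w$ is $-\eta\cdot d\omega$.

\begin{lemma}\label{classical}
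For $(w,s)$ in a compact subset of $M^\circ\times\RR$, and $\Omega$ and $R_0$ large,
$$
\kappa(w,s)=(\kappa_0(w),s+\Theta(w)),\qquad \cG(w,s)=\delta\,p_R(w),
$$
where $\kappa_0$ is now the rescaled scattering map. The functions $\Theta/\delta$ and $p_R$ are bounded in $C^\infty$. Under \eqref{homog},
\begin{equation}\label{uR}
p_R=g+R^{-\sigma}u_R,\qquad u_R\text{ bounded in }C^\infty\text{ on compact subsets of }M^\circ .
\end{equation}
If $\epsilon>\alpha$, then $u_R\to g_1$. If $\epsilon<\alpha$ and $W=|x|^{-\alpha-\epsilon}$ near infinity, then $u_R\to-c|\eta|^{1-\alpha-\epsilon}$ with $c>0$.
\end{lemma}

\begin{proof}
The trajectories in question stay in $\Omega$, where the cutoff is inactive. So $x(t)=y(t)+2t\xi(t)$ is a classical trajectory for $V(Rx)$, with incoming asymptote $y_0+2t\xi_0$. Conservation of energy and invariance under time translation give the form of $\kappa$. Since $\dot y=-2t\dot\xi$,
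$$
(\xi-\bar\xi)\cdot\dot y=-t\frac{d}{dt}\big[(\xi-\xi_0)\cdot(\xi-\xi_1)\big].
$$
The bracket is $O(\la t\ra^{-\alpha})$, so integration by parts turns $\cG$ into the rescaled form of \eqref{Gdef}. The remaining claims follow from \eqref{qest} and \eqref{Gexp}.
\end{proof}

\subsection{Reduction of $S_h$ to a propagator}
We have $q^w(t)=e^{itH_0/\hbar}U(t)e^{-itH_0/\hbar}$. Let $\cU(t)$ solve $i\hbar\p_t\cU=q^w\cU$ with $\cU(-\infty)=\Id$, and put $\cT=\cU(+\infty)$. This operator is unitary, and $\|\cT-\Id\|\le C\lambda$.

A family $u\in L^2(\RR^d)$, with norm polynomially bounded in $1/\hbar$, is \emph{localized} in a compact set $\Omega_0$ if $u-a^wu=O(\hbar^\infty)$ in the Schwartz space $\mathscr S$ whenever $a\in C_c^\infty$ equals $1$ near $\Omega_0$. Let $\hat u$ be the unitary semiclassical Fourier transform and let $\Gamma u=\hat u|_{\Sph^n}$. For localized $u$ we have $\|\Gamma u\|\le C\hbar^{-1/2}\|u\|+O(\hbar^\infty)$, and $\Gamma u$ is microlocalized in the projection of $\Omega_0\cap\Sigma$ to $M$.

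The next lemma is Egorov's theorem and the WKB construction in the form we need; see Appendix~\ref{app:prop}. Write $(y_j,\xi_j)=\kappa^j(y_0,\xi_0)$. For $k<0$, a sum $\sum_{j=0}^{k-1}$ means $-\sum_{j=k}^{-1}$.

\begin{lemma}\label{prop}
(i) If $u$ is localized in $\Omega_0$, then $\cU(t)u$ is localized, uniformly in $t$, in any fixed compact set containing all $\Phi_t(\Omega_0)$. The same holds for $\cT^ku$ and $\kappa^k(\Omega_0)$ when $|k|\delta$ is bounded.

(ii) Let $K$ have left symbol $a$, bounded in $C_c^\infty$. There is $c>0$ such that for $|k|\delta\le c$, modulo a kernel that is $O(\hbar^\infty)$ in $\mathscr S$,
$$
\cT^kKu(x)=(2\pi\hbar)^{-d/2}\int e^{i(x\cdot\xi+\phi_k(x,\xi))/\hbar}a_k(x,\xi)\hat u(\xi)\,d\xi .
$$
Here $a_k$ is supported in a fixed compact set, $y_0\mapsto y_k$ is a diffeomorphism for fixed $\xi_0$, with Jacobian determinant $\cJ_k$, and
\begin{align}
a_k(y_k,\xi_0)&=\cJ_k^{-1/2}a(y_0,\xi_0)+O(\hbar|k|\delta),\notag\\
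\phi_k(y_k,\xi_0)&=\psi_k(y_0,\xi_0):=\sum_{j=0}^{k-1}\Big[\cG(y_j,\xi_j)+\Big(\frac{\xi_j+\xi_{j+1}}2-\xi_0\Big)\cdot(y_{j+1}-y_j)\Big].\label{psik}
\end{align}
\end{lemma}

To pass to a fixed energy we use two known results. First, by stationary scattering theory \cite{Ya}, the scattering matrix is continuous in the energy. If $\la x\ra r\in L^2$, the Fourier transform of $\cW_+^*r$ has $L^2$ traces on spheres. These are continuous in the radius, locally bounded by a multiple of $\|\la x\ra r\|$, and satisfy
\begin{equation}\label{stone}
\|\Gamma\cW_+^*r\|^2=\tfrac2\pi\operatorname{Im}\la(H-1-i0)^{-1}r,r\ra .
\end{equation}
Second, in the original variables, there are $r_0$ and $C$ such that for small $h$,
\begin{equation}\label{ext}
\big\|\la x\ra^{-1}1_{|x|\ge r_0}(H-1-i0)^{-1}1_{|x|\ge r_0}\la x\ra^{-1}\big\|\le C/h .
\end{equation}
This holds under \eqref{symbol}, whether or not there is trapping. It goes back to \cite{CV}; see \cite{Da} and \cite[Theorem 1]{GS} for $d\ge3$, and \cite{Sh} for $d=2$.

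\begin{lemma}\label{intertwine}
If $u$ is localized in a fixed compact subset of the interior of $\Omega$, and $R_0$ is large, then $S_h\Gamma u=\Gamma\cT u+O(\hbar^\infty)$ in $L^2(\Sph^n)$.
\end{lemma}

\begin{proof}
On $\Omega$ we have $|\xi|\ge4c_0$. Choose $f\in C_c^\infty(\{|\xi|>3c_0\})$ equal to $1$ near the projection of $\Omega$, and let $v(t)=e^{-itH_0/\hbar}f(\hbar D)\cU(t)u$. Then
\begin{equation}\label{veq}
(i\hbar\p_t-H_0-U)v=e^{-itH_0/\hbar}[f(\hbar D),q^w]\cU(t)u .
\end{equation}
The symbol of the commutator involves only $y$-derivatives of $q$. By \eqref{qest} it is $O(\la t\ra^{-\alpha-1})$ everywhere and $O(\hbar^\infty\la t\ra^{-\alpha-1})$ near $\Omega$, with all derivatives. The family $\cU(t)u$ is localized in $\Omega$, and the free evolution has norm $O(\la t\ra)$ from $\mathscr S$ to $\la x\ra^{-1}L^2$. So the right side of \eqref{veq} is $O(\hbar^\infty\la t\ra^{-\alpha})$ in $\la x\ra^{-1}L^2$.

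Next, $v$ and $\nabla v$ are $O(\hbar^\infty\la t\ra^{-\infty})$ for $|x|\le4c_0\la t\ra$. To see this, write $\cU(t)u$ as a term cut off microlocally to $\Omega$ plus a term that is $O(\hbar^\infty)$ in $\mathscr S$, and integrate by parts in $\xi$. For the first term the gradient of the phase satisfies $|x-y-2t\xi|\ge4c_0\la t\ra$. For the second, only $|t|\ge2$ needs attention, and there $|x-2t\xi|\ge c_0|t|$ on $\supp f$.

Put $\tilde v=\vartheta(|x|/2\la t\ra)v$ and $r=(i\hbar\p_t-H)\tilde v$. On the support of $\tilde v$ we have $U=V(Rx)$. Hence $r$ is supported in $|x|\ge2c_0$ and $\int\|\la x\ra r(t)\|\,dt=O(\hbar^\infty)$. Also $e^{itH/\hbar}\tilde v(t)\to\cW_\pm f(\hbar D)\cU(\pm\infty)u$ as $t\to\pm\infty$. Integrating the derivative of this function and applying $\cW_+^*$, we obtain
$$
f(\hbar D)\cT u-\cW_+^*\cW_-f(\hbar D)u=\frac1{i\hbar}\int_\RR e^{itH_0/\hbar}\cW_+^*r(t)\,dt .
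$$
The Fourier transforms of both sides are continuous in $|\xi|$ with values in $L^2(\Sph^n)$, so we may apply $\Gamma$. If $2c_0R\ge r_0$, then \eqref{stone} and \eqref{ext} give $\|\Gamma\cW_+^*r\|\le C\hbar^{-1}\|\la x\ra r\|$. Finally, $f(\hbar D)$ may be removed at a cost of $O(\hbar^\infty)$.
\end{proof}

\begin{remark}\label{nontrap}
At a nontrapping energy, $S_h$ moves compact semiclassical wavefront sets by $\kappa_0$ on all of $M$. This is part of the Fourier integral operator structure established in \cite{HW} and \cite[Lemma 2.3]{GH}. It also follows from the proof above. Take $R=1$, and switch on $f$ and the two cutoffs $\vartheta$ only for $|t|$ so large that they equal $1$ near the trajectories concerned. Then use \eqref{ext} with $r_0=0$, which is valid at nontrapping energies \cite{RT}. We need this remark only for Theorem~\ref{second}(ii).
\end{remark}

\subsection{High powers of the scattering matrix}
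Let $B$ be an $\hbar$-pseudodifferential operator on $\Sph^n$, compactly microlocalized in $M^\circ$, with principal symbol $b$. We lift it to $\RR^d$. Take an even $\zeta\in C_c^\infty(\RR)$ with $\int\zeta=1$, and a cutoff $f_0$ supported near $1$ with $f_0(1)=1$. Let $K$ be the operator that acts on $r^{n/2}\hat u(r\omega)$ as
$$
B\otimes f_0(r)\zeta(\hbar D_r)f_0(r).
$$
It is a compactly microlocalized pseudodifferential operator whose principal symbol on $\Sigma$ is $b(w)\zeta(s)$. Evaluating its kernel at $r=r'=1$ gives $B=2\pi\hbar\,\Gamma K\Gamma^*$.

Choose $\Omega$ to contain $\WF(K)$ in its interior. Applying Lemma~\ref{intertwine} $|k|$ times, with the help of Lemma~\ref{prop}(i), we get
\begin{equation}\label{powers}
S_h^kB=2\pi\hbar\,\Gamma\cT^kK\Gamma^*+O(\hbar^\infty).
\end{equation}
This holds whenever $|k|\delta$ is bounded and the intermediate iterates of $\WF(K)$ stay in a fixed compact subset of the interior of $\Omega$. In particular it holds for $|k|\delta\le c$. The error is also $O(\hbar^\infty)$ in trace norm. Indeed, up to a smoothing $O(\hbar^\infty)$ error, $B$ factors through a spectral projection of the Laplacian $\Delta_\Sph$ of rank $O(\hbar^{-n})$.

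The following description of the phase \eqref{psik} is the key step. It is proved in Appendix~\ref{app:iter}.

\begin{lemma}\label{phase}
Let $w$ range over a small coordinate patch in $M^\circ$, and $s$ over a bounded interval. There are $c>0$ and local diffeomorphisms $\Psi_{\tau,s}$, $|\tau|\le c$, such that
$$
\psi_k(w,s)=k\delta\,p_R(\Psi_{k\delta,s}(w)),\qquad |k|\delta\le c .
$$
All derivatives of $\Psi_{\tau,s}(w)$ in $(\tau,s,w)$ are bounded uniformly in $R$, and $\Psi_{\tau,s}(w)-w=O(|\tau|+\delta)$ with all derivatives in $(s,w)$. Moreover $\cJ_k^{1/2}$ is the value at $\tau=k\delta$ of a function of $(\tau,s,w)$ whose derivatives are all uniformly bounded.
\end{lemma}

\section{Proof of the main theorem}\label{sec:main}

Take a nonincreasing function $\chi_0$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, with $\sqrt{\chi_0}$ and $\sqrt{1-\chi_0}$ smooth. Put $\chi(t)=\chi_0(t)-\chi_0(2t)$ and
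$$
B_L^0=\chi_0\big(h\sqrt{\Delta_\Sph}/L\big),\qquad B_R=\chi\big(h\sqrt{\Delta_\Sph}/R\big).
$$
These operators are nonnegative, and $\Id=B_L^0+\sum_RB_R$, where $R$ runs over $2L,4L,\dots$. For $L\ge4R_0$ define
\begin{align*}
\cC_L&=(2\pi h)^n\Tr\big(1_I(S_h)B_L^0\big)-\int_M1_I(e^{ig/h})\chi_0(|\eta|/L),\\
\cE_R&=(2\pi h)^n\Tr\big(1_I(S_h)B_R\big)-\int_M1_I(e^{iG/h})\chi(|\eta|/R),\\
\cD_R&=\int_M\big[1_I(e^{iG/h})-1_I(e^{ig/h})\big]\chi(|\eta|/R).
\end{align*}
Since $B_L^0$ has rank $O((L/h)^n)$, both terms of $\cC_L$ are $O(L^n)$. The next two propositions assume only \eqref{symbol} and are proved in Section~\ref{sec:count}.

\begin{proposition}\label{onescale}
For all closed arcs $I\subset\TT$, with $C$ independent of $I$, $R$ and $h$,
$$
|\cE_R|\le CR^n\Big(\delta+\hbar+\sum_{z\in\p I}\int_{1/4\le|\eta|\le4}\big\la|e^{i\lambda p_R}-z|/\delta\big\ra^{-2}\Big).
$$
\end{proposition}

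\begin{proposition}\label{large}
There is $C_1=C_1(J)$ such that $\Tr(1_J(S_h)B_R)=O(\hbar^\infty)$ for $R\ge C_1R_h$.
\end{proposition}

We increase $C_1$ so that the classical integrals above vanish for $R\ge C_1R_h$ and $I\subset J$. From now on, sums over $R$ are restricted to $2L\le R\le C_1R_h$. In this range $\lambda$ is bounded below, so $\hbar=O(\delta)$.

\begin{proof}[Proof of Theorem~\ref{general}]
Take $L=4R_0$, insert the partition of unity in $N_h(I)=\Tr1_I(S_h)$, and add the estimates of the two propositions. The region $|\eta|\le2L$ contributes $O(1)$, which is absorbed by the right side.
\end{proof}

Now assume \eqref{homog}. Since $h^{-\alpha\gamma}=(R_h/h)^n$, homogeneity of $g$ gives
\begin{equation}\label{decomp}
\Xi_h(I):=(2\pi R_h)^n\big(\mu_h(I)-\mu(I)\big)=\cC_L+\sum_R(\cE_R+\cD_R)+O(h^\infty).
\end{equation}
The classical integrals are controlled by an elementary lemma.

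\begin{lemma}\label{volume}
Let $a$ be a smooth compactly supported density on a manifold, and let $p_0$ be a smooth real function with $dp_0\ne0$ on $\supp a$. Let $u$ range over a bounded set of smooth real functions, and let $|\lambda|\ge c_1>0$. Then for small $|s|$, every $m$, and uniformly in $I\subset\TT$ and $z\in\TT$,
$$
\int\big[1_I(e^{i\lambda(p_0+su)})-1_I(e^{i\lambda p_0})\big]a=O(|s||\lambda|^{-m}),\qquad
\int\big\la|e^{i\lambda(p_0+su)}-z|/\delta\big\ra^{-2}|a|=O(\delta).
$$
\end{lemma}

\begin{proof}
The function $p_0+su$ is a submersion near $\supp a$. So it pushes $a$ forward to $A_s(t)\,dt$, with $A_s(t)$ uniformly smooth in $(s,t)$. The function $(A_s-A_0)/s$ is bounded in $C_c^\infty$ and has integral zero. We may therefore subtract from $1_I(e^{i\lambda t})$ its mean value, and then integrate by parts $m$ times using periodic primitives. For the second bound, the pushforward of $|a|$ has bounded, compactly supported density. The integrand has mean $O(\delta)$ over each period, and the period is at most $2\pi/c_1$.
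\end{proof}

\begin{proof}[Proof of the Main Theorem, parts (a) and (b)]
We start with (b). Fix a large $L$. By \eqref{uR}, Proposition~\ref{onescale}, and Lemma~\ref{volume} with $p_0=g$ and $s=R^{-\sigma}$,
\begin{equation}\label{nondeg}
\cE_R=O(R^{n-\alpha}),\qquad \cD_R=O\big(R^{n-\sigma}(R/R_h)^m\big)\quad\text{for every }m .
\end{equation}
Thus $\sum\cD_R=O(R_h^{n-\sigma})$. The sum $\sum\cE_R$ is $O(1+R_h^{n-\alpha})$ if $\alpha\ne n$, and $O(\log R_h)$ if $\alpha=n$. When $\epsilon<n$ the logarithm is dominated by $R_h^{n-\sigma}$. Dividing \eqref{decomp} by $R_h^n$ proves (b), and with it Corollary~\ref{counting}.

For (a), let $R_*=h^{-1/(\alpha+\sigma-1)}$. We must show that $\Xi_h(I)=O(R_*^n+R_h^{n-\sigma})$. Take $L=C_2R_*$, so that $\cC_L=O(R_*^n)$. We use polar coordinates $\eta=r\hat\eta$, and write $\cD_R(\omega,\hat\eta)$ for the radial integral in $\cD_R$. On a fixed ray, for $1/4\le r\le4$,
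$$
\lambda p_R=\lambda'r^{1-\alpha}+\lambda R^{-\sigma}u_R,\qquad \lambda'=\lambda g(\omega,\hat\eta),\qquad \lambda R^{-\sigma}=(R_*/R)^{\alpha+\sigma-1}.
$$
Choose $c_1$ small, depending on $J$, and then $C_2$ large.

If $|\lambda'|<c_1$, then $e^{i\lambda p_R}$ and $e^{i\lambda g}$ stay at a fixed distance from $J$. In that case $\cD_R(\omega,\hat\eta)=0$, and the radial integral in Proposition~\ref{onescale} is $O(\delta^2)$. If $|\lambda'|\ge c_1$, we apply Lemma~\ref{volume} on the ray, with $p_0=r^{1-\alpha}$, parameter $\lambda'$, and $s=\lambda R^{-\sigma}/\lambda'$. The radial integral in Proposition~\ref{onescale} is then $O(\delta)$, and
$$
|\cD_R(\omega,\hat\eta)|\le CR^n(R_*/R)^{\alpha+\sigma-1}|\lambda'|^{-1}\le C(R_*^n+R_h^{n-\sigma})|\lambda'|^{-1}.
$$
The last inequality holds because a power of $R$ is largest at one end of the range.

On a fixed ray $\lambda'$ runs through a geometric progression, so the sum of $|\lambda'|^{-1}$ over the scales with $|\lambda'|\ge c_1$ is uniformly bounded. This gives the required bound for $\sum\cD_R$. We have also shown that $\cE_R=O(R^{n-\alpha})$. Hence $\sum\cE_R=O(R_h^{n-\alpha}+\log R_h)$, which is acceptable.
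\end{proof}

We record two refinements for later use.

\begin{lemma}\label{refine}
Let $g$ be nondegenerate and fix a closed arc $I\subset\TT\setminus\{1\}$.

(i) Suppose that $\sigma<n$ and that $u_R\to g_*$ in $C^\infty$, where $g_*$ is homogeneous of degree $1-\alpha-\sigma$. Choose $L\in2^\ZZ R_h$ large and bounded. Then
$$
\sum_R\cD_R=(2\pi)^nR_h^{n-\sigma}\big(\mu_*(I)+o(1)\big),
$$
where $\mu_*$ is given by \eqref{mu1} with $g_*$ and $\gamma_*=(n-\sigma)/(\alpha-1)$ in place of $g_1$ and $\gamma_1$.

(ii) Suppose that $\sigma>n$, and put $A_L=\int_M\chi_0(|\eta|/L)$. For fixed large $L$,
$$
\limsup_{h\to0}\Big|\Xi_h(I)-(2\pi h)^n\Tr\big(1_I(S_h)B_L^0\big)+\frac{|I|}{2\pi}A_L\Big|\le CL^{n-\alpha},
$$
with $C$ independent of $I$ and $L$.
\end{lemma}

\begin{proof}
(i) Let $\ell_j(\theta)\,d\theta$ be the pushforward of $\chi(2^{-j}|\eta|)g_*\,d\omega\,d\eta$ under $g$. For $R=2^jR_h$, rescale $\eta$ by $R_h$. The phase becomes $g+R_h^{-\sigma}u_{R_h}$, and differentiating the density $A_s$ of Lemma~\ref{volume} at $s=0$ gives
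$$
R_h^{\sigma-n}\cD_R\to-\int1_I(e^{i\theta})\ell_j'(\theta)\,d\theta .
$$
By \eqref{nondeg} we may sum these limits over $j$. By scaling, $\|\ell_j'\|_{L^1}=C2^{j(n-\sigma)}$, and the terms with large positive $j$ vanish. So the sum passes under the integral. In polar coordinates, for $\pm\theta>0$,
$$
\sum_j\ell_j(\theta)=\frac{|\theta|^{-\gamma_*}}{\alpha-1}\int_{|\eta|=1,\ \pm g>0}g_*|g|^{\gamma_*-1},
$$
and the formula follows.

(ii) For $R\le R_h$ we have $\lambda\ge1$, so the constants in \eqref{nondeg} do not depend on $I$. The boundedly many larger scales contribute $o(1)$, and so does $\sum\cD_R$. The pushforward of $\chi_0(|\eta|/L)\,d\omega\,d\eta$ under $g$ is finite and absolutely continuous. By the Riemann--Lebesgue lemma, the integral in $\cC_L$ tends to $A_L|I|/2\pi$.
\end{proof}

\section{Traces of powers}\label{sec:traces}

Let $B$, $b$ and $K$ be as in \eqref{powers}.

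\begin{proposition}\label{trace}
Fix a neighbourhood of $\WF(B)$. There are $c>0$ and a function $b(\tau,w)$, defined for $|\tau|\le c$ and supported in that neighbourhood, such that
$$
(2\pi\hbar)^n\Tr(S_h^kB)=\int_Me^{ik\lambda p_R}\,b(k\delta,\cdot)+O(\hbar|k|\delta+\hbar^\infty),\qquad |k|\delta\le c .
$$
All derivatives of $b(\tau,w)$ are uniformly bounded, and $b(0,\cdot)=b+O(\delta+\hbar)$ in $C^\infty$.
\end{proposition}

\begin{proof}
By Lemma~\ref{prop}(ii), the kernel of $\cT^kK$ in the Fourier representation equals $(2\pi\hbar)^{-d}\int e^{i\phi_k(x,\xi)/\hbar}a_k(x,\xi)\,dx$ on the diagonal. Integrate over $|\xi|=1$, substitute $x=y_k$, and use \eqref{powers}. This gives
$$
(2\pi\hbar)^n\Tr(S_h^kB)=\int_\Sigma e^{i\psi_k/\hbar}\cJ_k^{1/2}a\,d\omega\,d\eta\,ds+O(\hbar|k|\delta+\hbar^\infty),
$$
where $a=b(w)\zeta(s)+O(\hbar)$. Split the integral with a partition of unity in $w$. In each patch, Lemma~\ref{phase} gives $\psi_k/\hbar=k\lambda\,p_R\circ\Psi_{k\delta,s}$. Take $\Psi_{k\delta,s}(w)$ as the new variable, integrate in $s$, and sum over the patches. The stated properties of $b(\tau,w)$ follow from Lemma~\ref{phase} and from $\cJ_0=1$.
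\end{proof}

At the largest scale we need one more order for fixed $k$. Subprincipal symbols refer to operators on half-densities.

\begin{lemma}\label{top}
Let $R=R_h$, so that $\delta=\hbar$, and write $p=p_{R_h}$. For fixed $k$, the operator $S_h^kB$ is pseudodifferential modulo $O(\hbar^\infty)$, with symbol $e^{ikp}b+O(\hbar)$. If $B$ has zero subprincipal symbol, then
$$
(2\pi\hbar)^n\Tr(S_h^kB)=\int_Me^{ikp}b+O(\hbar^2).
$$
\end{lemma}

\begin{proof}
Now $q/\hbar$ and its derivatives are integrable in $t$, uniformly in $\hbar$. So the Weyl symbol of $\cU(t)$ can be constructed order by order. Writing it as $e^{i\theta/\hbar}$, we find $-\dot\theta=q+\frac12\{q,\theta\}+O(\hbar^3\la t\ra^{-\alpha})$. Hence
$$
\theta(+\infty)=-\int q\,dt+\frac12\iint_{s<t}\{q(t),q(s)\}\,ds\,dt+O(\hbar^3).
$$
Since $\{q(t),q(s)\}=2(t-s)\nabla U(t,y+2t\xi)\cdot\nabla U(s,y+2s\xi)$, this agrees with \eqref{Gexp}. Functions of $\cG$ Poisson commute, so $\cT^k$ has Weyl symbol $e^{ik\cG/\hbar}+O(\hbar^2)$. To obtain the first claim from \eqref{powers}, write the kernel of $\cT^kK$ in polar coordinates in $\xi$ and restrict it to $r=r'=1$.

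If $B$ has zero subprincipal symbol, then so does $K$. Let $a_0$ be the principal symbol of $K$. The Weyl symbol of $\cT^kK$ is
$$
e^{ik\cG/\hbar}a_0+\frac{\hbar}{2i}\{e^{ik\cG/\hbar},a_0\}+O(\hbar^2),
$$
and the normalized trace is its integral over $\Sigma$. The bracket has integral zero. Indeed, by Lemma~\ref{classical}, the Hamilton field of $\cG$ is tangent to $\Sigma$ and Poisson commutation with $|\xi|^2$ holds near $\supp a_0$, so this field preserves $dy\,d\omega$.
\end{proof}

\section{Counting phase shifts at one scale}\label{sec:count}

Take an even Schwartz function $\rho\ge0$ with $\int\rho=1$ and $\supp\hat\rho\subset(-1,1)$, where $\hat\rho(t)=\int e^{-itx}\rho(x)\,dx$. Following \cite{Sa}, put $\rho_1(x)=\int_{|x|}^\infty t\rho(t)\,dt$. Since $\rho_1'=-x\rho$, this is a positive Schwartz function with $\supp\hat\rho_1\subset(-1,1)$. It satisfies $\int_{|x|}^\infty\rho\le C\rho_1(x)$.

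Let $I=\{e^{i\theta}:\theta_0\le\theta\le\theta_1\}$, and regard functions on $\TT$ as periodic functions of $\theta$. For $\Lambda\ge1$ define
$$
F_\Lambda=1_I*\Lambda\rho(\Lambda\,\cdot),\qquad P_\Lambda(\theta)=\sum_{j=0,1}\sum_{m\in\ZZ}\rho_1\big(\Lambda(\theta-\theta_j-2\pi m)\big).
$$
Then
\begin{equation}\label{major}
|1_I-F_\Lambda|\le CP_\Lambda\le C'\sum_{z\in\p I}\big\la\Lambda|e^{i\theta}-z|\big\ra^{-2}.
\end{equation}
Both are trigonometric polynomials of degree at most $\Lambda$, with coefficients
$$
F_{\Lambda,k}=\hat\rho(k/\Lambda)\frac{e^{-ik\theta_0}-e^{-ik\theta_1}}{2\pi ik}\quad(k\ne0),\qquad
P_{\Lambda,k}=\hat\rho_1(k/\Lambda)\frac{e^{-ik\theta_0}+e^{-ik\theta_1}}{2\pi\Lambda}.
$$
In particular all coefficients are $O(\la k\ra^{-1})$.

\begin{proof}[Proof of Proposition~\ref{onescale}]
Apply Proposition~\ref{trace} to $B_R=\chi(\hbar\sqrt{\Delta_\Sph})$, with $b(\tau,\cdot)$ supported in $1/4\le|\eta|\le4$, and take $\Lambda=c/\delta$. Let $Y$ be the expression in parentheses in Proposition~\ref{onescale}. Summed against the coefficients of $F_\Lambda$ or $P_\Lambda$, the errors in Proposition~\ref{trace} total $O(\hbar)$.

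If $A$ is bounded in $C_c^\infty(\RR)$, two summations by parts give
\begin{equation}\label{sbp}
\delta\sum_kA(k\delta)e^{ik\theta}=O\big(\la|e^{i\theta}-1|/\delta\ra^{-2}\big).
\end{equation}
With $A(\tau)=\hat\rho_1(\tau/c)b(\tau,w)$, this shows that $(2\pi\hbar)^n\Tr(P_\Lambda(S_h)B_R)=O(Y)$.

For $F_\Lambda$, write $b(\tau,w)=b(0,w)+\tau b_1(\tau,w)$. In the second term, the factor $\tau=k\delta$ cancels the $1/k$ in $F_{\Lambda,k}$. The term $k=0$ can be included, because the two exponentials cancel there. So \eqref{sbp} applies with $A(\tau)=\hat\rho(\tau/c)b_1(\tau,w)$, and we get
$$
(2\pi\hbar)^n\Tr\big(F_\Lambda(S_h)B_R\big)=\int_MF_\Lambda(\lambda p_R)\,b(0,\cdot)+O(Y)=\int_M1_I(e^{i\lambda p_R})\chi(|\eta|)+O(Y).
$$
The second step uses \eqref{major}. Finally $B_R\ge0$, so \eqref{major} also gives
$$
\big|\Tr\big((1_I-F_\Lambda)(S_h)B_R\big)\big|\le C\Tr\big(P_\Lambda(S_h)B_R\big).
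$$
Multiplying by $R^n$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{large}]
Take $f\in C^\infty(\TT)$ equal to $1$ on $J$ and to $0$ near $1$. Since $\|\cT-\Id\|\le C\lambda$, we have $f(\cT)=0$ when $C_1$ is large. Let $\tilde f$ be the Fourier series of $f$ truncated to $|k|\delta\le c$. As $\delta\le\hbar$, we have $f-\tilde f=O(\hbar^\infty)$ uniformly. For unit vectors $\varphi$, the family $\tilde f(\cT)K\Gamma^*\varphi$ is therefore $O(\hbar^\infty)$ in $L^2$. It is also localized in $\Omega$, so its image under $\Gamma$ is $O(\hbar^\infty)$. By \eqref{powers}, $1_J(S_h)B_R=1_J(S_h)f(S_h)B_R=O(\hbar^\infty)$. This operator has rank $O(\hbar^{-n})$.
\end{proof}

\section{The second term}

\begin{proof}[Proof of Theorem~\ref{second}(ii)]
Fix $L$ and $k\ne0$. The fixed points of $\kappa_0^k$ in $\{|\eta|\le2L\}$ form a compact null set. So we can write $B_L^0=B'+\sum B_i$, where $\limsup h^n\|B'\|_{\mathrm{tr}}$ is as small as we like, and each $\WF(B_i)$ is disjoint from its image under $\kappa_0^k$. By Remark~\ref{nontrap} and cyclicity of the trace, $\Tr(S_h^kB_i)=O(h^\infty)$. Thus $h^n\Tr(S_h^kB_L^0)\to0$.

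On the other hand $(2\pi h)^n\Tr B_L^0\to A_L$. Weyl's criterion for positive measures gives $(2\pi h)^n\Tr(1_I(S_h)B_L^0)\to A_L|I|/2\pi$. Now let $L\to\infty$ in Lemma~\ref{refine}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}(i)]
By Lemmas~\ref{classical} and~\ref{refine}(i), it suffices to show that $\sum\cE_R=o(R_h^{n-\alpha})$. By \eqref{nondeg}, the scales $R<2^{-j_0}R_h$ contribute $O(2^{-j_0(n-\alpha)}R_h^{n-\alpha})$. So we fix $j_0$ and treat the remaining scales together at $R=R_h$. Here $\delta=\hbar$, and $p=p_{R_h}$ tends to $g$. The corresponding operators $B_R$ add up to $\tilde B=\tilde\chi(\hbar\sqrt{\Delta_\Sph})$, with $\sqrt{\tilde\chi}\in C_c^\infty(0,\infty)$. Define
$$
e(B)=\limsup_{h\to0}\ \hbar^{-1}\Big|(2\pi\hbar)^n\Tr\big(1_I(S_h)B\big)-\int_M1_I(e^{ip})b\Big|.
$$
We have to prove that $e(\tilde B)=0$.

\emph{Step 1.} Let $B\ge0$ have zero subprincipal symbol. Suppose that the orbit of the flow of $g$ through each point of $\WF(B)$ exists for $|t|\le T$, and does not return to that point for $0<|t|\le T$. Let $m_b(\theta)\,d\theta$ be the pushforward of $b\,d\omega\,d\eta$ under $g$. We claim that, with an absolute constant $C$,
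\begin{equation}\label{claim}
e(B)\le\frac CT\sum_{\theta:\ e^{i\theta}\in\p I}m_b(\theta).
\end{equation}

Put $e_k=\hbar^{-1}\big[(2\pi\hbar)^n\Tr(S_h^kB)-\int e^{ikp}b\big]$. For fixed $k$, Lemma~\ref{top} gives $e_k\to0$. For $|k|\hbar\le c$ we have $b(k\hbar,\cdot)-b=O(\hbar\la k\ra)$ in $C^\infty$, and $dp\ne0$. Proposition~\ref{trace} and integration by parts then give $|e_k|\le C(\la k\ra^{-2}+\la k\ra\hbar)$.

For any $c'>0$ and $c'\le|k|\hbar\le T$, we have $e_k=O(\hbar^\infty)$. For the integral this is nonstationary phase. For the trace, \eqref{dG} and \eqref{Gexp} show that $\kappa=\Id-\hbar X+o(\hbar)$ locally uniformly, where $X$ is the Hamilton field of $-\int V_0(y+2t\xi)\,dt$. Thus $\kappa^k$ converges to $\exp(-tX)$ as $k\hbar\to t$. On $\Sigma$ the flow of $X$ projects to the flow of $g$. If $f_0$ has small support and $\Omega$ is large, it follows that \eqref{powers} holds for $|k|\hbar\le T$. Split $B$ into pieces with wavefront sets so small that each is disjoint from its flowout for times $c'\le|t|\le T$. Lemma~\ref{prop}(i) and cyclicity show that each piece contributes $O(\hbar^\infty)$.

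Combining the three ranges and letting $c'\to0$, we obtain
$$
\sum_{|k|\le T/\hbar}\la k\ra^{-1}|e_k|\to0 .
$$
Now apply \eqref{major} with $\Lambda=T/\hbar$. The normalized traces of $(F_\Lambda\pm CP_\Lambda)(S_h)B$ equal the corresponding integrals up to $o(\hbar)$. Moreover $\Lambda\int P_\Lambda(p)b$ converges to a fixed multiple of the sum in \eqref{claim}. This proves \eqref{claim}.

\emph{Step 2.} Almost every orbit of $g$ is complete. Indeed, by homogeneity, $|\eta|^\alpha$ has bounded derivative along the flow. So an incomplete orbit must reach $\eta=0$, and it spends time at least $cr^\alpha$ in $\{|\eta|\le r\}$ for all small $r$. That set has volume $Cr^n$. By Liouville's theorem, the points of $\{|\eta|\ge r\}$ that reach $\eta=0$ within time $T$ have measure $O(Tr^{n-\alpha})$. This tends to zero with $r$.

The set $Z$ of points with periodic or incomplete orbits is therefore null. It is also conic, so it meets each level set $\{g=\theta\}$, $\theta\ne0$, in a set of surface measure zero.

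\emph{Step 3.} Let $Z_T\subset Z$ be the set of points of $\WF(\tilde B)$ at which the hypothesis of Step 1 fails. Since $dg\ne0$, this set is compact, and it is empty for some $T=T_0>0$. Choose a pseudodifferential operator $0\le Q\le\Id$, with zero subprincipal symbol, that is microlocally the identity near $Z_T$ and is microlocalized in a small neighbourhood of $Z_T$. A suitable smooth function of a self-adjoint quantization of a cutoff will do. Write
$$
\tilde B=\tilde B^{1/2}Q\tilde B^{1/2}+\tilde B^{1/2}(\Id-Q)\tilde B^{1/2}.
$$
Both terms are nonnegative and have zero subprincipal symbol. Apply \eqref{claim} with $T_0$ to the first and with $T$ to the second. Only finitely many levels $\theta$ occur. By Step 2, the first contribution tends to zero as the neighbourhood shrinks. Hence $e(\tilde B)=O(1/T)$ for every $T$.
\end{proof}

\section{Optimality}\label{sec:opt}

We prove part (c) of the Main Theorem. The first three subsections treat $\beta_2$ and cover all $d,\alpha,\epsilon$. If $\alpha+\sigma\le d$ then $\beta_1=\beta_2$, so for $\beta_1$ only the case $\alpha+\sigma>d$ remains.

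\subsection{The case $\alpha\le\min(\epsilon,n)$}
Let $V$ be central and equal to $|x|^{-\alpha}$ near infinity, and let $J$ have nonempty interior. Put $\hbar=h/R_h=h^{\beta_2}$. The operator $S_h$ acts as a scalar $s_l$ on the spherical harmonics of degree $l$, which form a space of dimension comparable to $l^{n-1}$. By part (b), $N_h(J)\ge c\hbar^{-n}$. So $s_l\in J$ for some $l\ge c'/\hbar$. Letting $I$ shrink to $s_l$ gives $D(h)\ge c''\hbar$.

Now let $\alpha=n$. We show that many such multiple eigenvalues nearly coincide. Write $g=g(|\eta|)=-c|\eta|^{1-\alpha}$ and $r_l=\hbar\sqrt{l(l+n-1)}$. By Lemma~\ref{top}, $\hbar^{-1}(S_h-e^{ig(\hbar\sqrt{\Delta_\Sph})})$ is pseudodifferential on compact subsets of $M^\circ$. It commutes with $O(d)$, so its principal symbol can be taken to depend only on $|\eta|$. Hence, for $r_l$ in a compact subset of $(0,\infty)$,
\begin{equation}\label{sl}
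s_l=\exp i\big[g(r_l)+\hbar u(r_l)+O(\hbar^2)\big],
\end{equation}
with $u$ real and bounded in $C^1$ uniformly in $h$.

Take $\theta\in(0,2\pi)$ with $e^{i\theta}$ interior to $J$, and define $x_m>0$ by $g(x_m)=\theta-2\pi m$ for $m\ge1$. Then $1/g'(x_m)$ is a constant multiple of $(2\pi m-\theta)^{-\alpha/(\alpha-1)}$. These analytic functions of $\theta$ are linearly independent, because their singularities are distinct. We can therefore fix $\theta$ so that the numbers $1/g'(x_m)$ are rationally independent.

Fix $m_0$, and for $m\le m_0$ choose $l_m$ with $r_{l_m}=x_m+O(\hbar)$. By \eqref{sl} there are bounded numbers $t_m=t_m(h)$ such that, for bounded $j$,
$$
s_{l_m+j}=\exp i\big[\theta+\hbar(t_m+jg'(x_m))+O(\hbar^2)\big].
$$
By Kronecker's theorem, a long enough segment of the line $t\mapsto(t/g'(x_m))_{m\le m_0}$ is as dense as we wish in $\RR^{m_0}/\ZZ^{m_0}$. So there are a real $t$ and integers $j_m$, bounded independently of $h$, with $|t-t_m-j_mg'(x_m)|\le\frac12$ for all $m\le m_0$. For small $h$, the arc $I$ of length $2\hbar$ centred at $e^{i(\theta+\hbar t)}$ contains every $s_{l_m+j_m}$. Since $n-1=\alpha-1$,
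$$
\mu_h(I)\ge c\hbar\sum_{m\le m_0}x_m^{n-1}\ge c'\hbar\sum_{m\le m_0}\frac1m,\qquad\text{while}\qquad \mu(I)\le C\hbar .
$$
The constants are independent of $m_0$. Thus $D(h)/\hbar\to\infty$.

\subsection{The case $\epsilon<\min(\alpha,n)$}
Let $V=|x|^{-\alpha}+|x|^{-\alpha-\epsilon}$ near infinity. By \eqref{nondeg}, $\cC_L+\sum\cE_R=o(R_h^{n-\epsilon})$. Lemmas~\ref{classical} and~\ref{refine}(i) give
$$
\mu_h(I)-\mu(I)=h^{\epsilon/(\alpha-1)}\big(\mu_*(I)+o(1)\big).
$$
Both $g$ and $g_*$ are negative, so $\mu_*$ has positive density.

\subsection{The case $\alpha>n$, $\epsilon\ge n$}
Let $v_0\ge0$ vanish exactly on two small closed caps about $\pm e_1$. Then $g<0$, so $g$ is nondegenerate. Let $V$ be $V_0$ times a radial cutoff that vanishes for $|x|\le1$ and equals $1$ near infinity. Taking $v_0$ small, we arrange that $2V+x\cdot\nabla V<1$, so the energy $1$ is nontrapping. Since $W=0$ near infinity, Lemma~\ref{refine}(ii) applies.

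Let $A$ be an $h$-pseudodifferential operator with $\|A\|\le1$ and nonzero principal symbol. Take its kernel to be supported near $(e_1,e_1)$ and its symbol to be supported near $(\omega,\eta)=(e_1,0)$. The corresponding lines miss $\supp V$. By nonstationary phase, $\Gamma^*A\varphi=O(h^\infty\la x\ra^{-\infty})\|\varphi\|$ on $\supp V$. We now use the standard formula $S_h-\Id=-\pi i\,\Gamma\cW_+^*V\Gamma^*$ \cite{Ya}, together with \eqref{stone} and the nontrapping form of \eqref{ext}. They give $(S_h-\Id)A=O(h^\infty)$, and hence $1_I(S_h)A=O(h^\infty)$.

Let $a=\lim(2\pi h)^n\Tr AA^*>0$. Modulo $O(h^\infty)$ in trace norm, $B_L^0-AA^*$ equals the nonnegative operator $(B_L^0)^{1/2}(\Id-AA^*)(B_L^0)^{1/2}$. Therefore
$$
(2\pi h)^n\Tr\big(1_I(S_h)B_L^0\big)\le A_L-a+o(1).
$$
In Lemma~\ref{refine}(ii), first choose $L$ with $CL^{n-\alpha}<a/3$. Then choose $I=J$ so long that $A_L(1-|I|/2\pi)<a/3$. We get $\limsup\Xi_h(I)\le-a/3$, so $D(h)\ge cR_h^{-n}=ch^{\beta_2}$.

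\subsection{Degenerate $g$, with $\alpha+\sigma>d$}
Here $R_h^{n-\sigma}=o(R_*^n)$ and $h^{\beta_1}=(R_*/R_h)^n$. Choose $v_0$ so that $V_0=\operatorname{Re}(x_1+ix_2)^{-\alpha}$ in a conic neighbourhood of $\{x\ne0:x_2\ge0,\ x_3=\dots=x_d=0\}$. On every line close to $e_2+\RR e_1$, both $V_0$ and $\nabla V_0$ have primitives that vanish at both ends. So on an open cone of lines,
$$
g=0,\qquad g_1=-\frac18\int_\RR\Big|\int_{-\infty}^t\nabla V_0(\eta+s\omega)\,ds\Big|^2dt<0 .
$$
Near infinity take $W=|x|^{-\alpha-\epsilon}$ if $\epsilon<\alpha$, and $W=0$ otherwise. By Lemma~\ref{classical}, on each ray of this cone $G\sim-c|\eta|^{1-\alpha-\sigma}$ with $c>0$.

Use \eqref{decomp} with fixed $L$, and average over the arcs with endpoints $\theta_0\in[1,2]$ and $\theta_1\in[4,5]$. By Proposition~\ref{onescale}, the average of $|\cE_R|$ is $O(R^{n-\alpha})$. These terms sum to $o(R_*^n)$.

Now consider $R_*^{-n}\sum_R\cD_R(\omega,\hat\eta)$. It is uniformly bounded, by the proof of part (a) for $R\ge C_2R_*$ and trivially for smaller $R$. On a ray where $g\ne0$, Lemma~\ref{volume} applies at all large scales, so the sum is $O(1+R_h^{n-\sigma})$ and the quotient tends to zero. On a ray where $g=0$, the quotient is nonnegative. On each ray of the cone above it has a positive lower limit, because $G/h\in[2-2\pi,4-2\pi]$ for $|\eta|$ in an interval $[c'R_*,c''R_*]$.

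By Fatou's lemma, the average of $R_*^{-n}\Xi_h(I)$ has a positive lower limit. So $D(h)\ge ch^{\beta_1}$ for $J=\{e^{i\theta}:1\le\theta\le5\}$. This completes the proof of the Main Theorem. \qed

\appendix

\section{The propagator}\label{app:prop}

We explain why the usual constructions \cite[Chapters 10 and 11]{Zw} give Lemma~\ref{prop} with the stated uniformity. Change the time variable by $dt'=\delta\la t\ra^{-\alpha}dt$. By \eqref{qest}, $\cU$ becomes the propagator, over an interval of length $O(\delta)$, of a real Hamiltonian with uniformly bounded $(y,\xi)$-derivatives. We still call it $q$. Repeating it $|k|$ times, backwards if $k<0$, exhibits $\cT^k$ as such a propagator over an interval of length $O(|k|\delta)$. No time derivatives of $q$ are needed below.

The commutators of $q^w$ with $x_j$ and $\hbar D_j$ are $\hbar$ times operators of the same class. By Gronwall's inequality, the propagator is uniformly bounded on $\mathscr S$ with the seminorms $\|x^\nu(\hbar D)^{\nu'}u\|$. Errors that are $O(\hbar^\infty)$ in $\mathscr S$ therefore remain so in Duhamel's formula. Egorov's construction, applied to a cutoff equal to $1$ near $\Omega_0$, now proves (i).

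For (ii), the flow is close to the identity in $C^1$ when $c$ is small. So the equation $\p_t\phi+q(t,x,\xi+\p_x\phi)=0$, with initial value zero, has a solution for all $(x,\xi)$. Along characteristics,
$$
\phi(t,y(t),\xi_0)=\int^t\big[(\xi-\xi_0)\cdot\dot y-q\big].
$$
Splitting this integral into its $|k|$ periods gives \eqref{psik}. Since we use Weyl quantization, the first transport equation says that the leading amplitude is transported as a half-density. This gives $\cJ_k^{-1/2}a$. The higher amplitudes solve transport equations with bounded sources and zero initial data, so they are $O(|k|\delta)$.

\section{Iterates of the scattering map}\label{app:iter}

\begin{proof}[Proof of Lemma~\ref{phase}]
We write $p=p_R$, and allow $c$ to decrease finitely many times.

\emph{Step 1: smooth dependence on $k\delta$.} Call a sequence of functions $f_k$, $|k|\delta\le c$, \emph{regular} if $f_k=F(k\delta,\cdot)$, where $F(\tau,\cdot)$ is smooth in all variables with bounds independent of $R$. A sequence is regular if and only if, for every $m\ge0$, its $m$th difference in $k$ is $O(\delta^m)$ in $C^\infty$.

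Necessity is clear. For sufficiency, multiply $f_k$ by a cutoff in $k\delta$ and extend by zero. Choose $\varphi$ with $\hat\varphi\in C_c^\infty(-2\pi,2\pi)$ and $\sum_m\hat\varphi(\cdot+2\pi m)=1$. Then $\varphi(0)=1$ and $\varphi$ vanishes at the other integers. Put $F(\tau)=\sum_jf_j\,\varphi(\tau/\delta-j)$. The function $t/(e^{it}-1)$ is smooth on $\supp\hat\varphi$, so $\varphi^{(m)}$ is the $m$th difference of a Schwartz function. Summing by parts $m$ times bounds $\p_\tau^mF$.

Regularity is thus preserved by products, by composition with uniformly smooth functions, by shifts of $k$, and by $f_k\mapsto\delta\sum_{j=0}^{k-1}f_j$. A regular sequence with $f_0=0$ is $k\delta$ times a regular sequence.

The maps $\kappa^k$ are bounded in $C^\infty$ by Gronwall's inequality. The $m$th difference of $f\circ\kappa^k$ is $((\kappa^*-1)^mf)\circ\kappa^k$, and $\|(\kappa^*-1)f\|_{C^j}\le C\delta\|f\|_{C^{j+1}}$. Hence $\kappa^k$ is regular. So are $\cJ_k^{1/2}$ and $(w_k,s_k)=\kappa^k(w,s)$, where $w_k=(\omega_k,\eta_k)$.

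\emph{Step 2: the displacement is a multiple of $\nabla p$.} Let $v=w_1-w$, computed in the coordinate patch. Restrict \eqref{dG} to the subset $s=0$ of $\Sigma$. There $y_1-y_0=\eta_1-\eta+\Theta\omega_1$, and $\omega_1\cdot d\bar\xi=\frac12(\omega_1-\omega)\cdot d\omega$. Therefore
$$
\delta\,dp=(\omega_1-\omega)\cdot\big(d\eta+O(\delta)\big)-(\eta_1-\eta)\cdot\big(d\omega+O(\delta)\big)=\big(d\omega\wedge d\eta+O(\delta)\big)(v,\cdot),
$$
with errors in $C^\infty$. The form $d\omega\wedge d\eta$ is nondegenerate on $M$. So $v=\delta A_0\nabla p$, with $A_0$ a uniformly smooth matrix.

Let $\cI$ denote the linear expressions in $\nabla p(w)$ with regular coefficients, and $\cI^2$ the quadratic ones. Since
$$
w_{j+1}-w_j=\kappa_0^j(w+v)-\kappa_0^j(w)=\int_0^1d\kappa_0^j(w+tv)\,v\,dt,
$$
we have $w_{j+1}-w_j\in\delta\cI$. Summing gives $w_j-w\in j\delta\cI$. The same holds for the differences of $\omega_j$ and of $\eta_j$.

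\emph{Step 3: the error in the phase is quadratic in $\nabla p$.} By Taylor's formula, $p(w_j)-p(w)\in j\delta\cI^2$. Put $\bar\omega_j=\frac12(\omega_j+\omega_{j+1})$. We have
\begin{align*}
y_{j+1}-y_j&=\big[\eta_{j+1}-\eta_j+s_{j+1}(\omega_{j+1}-\omega_j)\big]+\Theta(w_j)\,\omega_j,\\
(\bar\omega_j-\omega_0)\cdot\omega_j&=\tfrac12|\omega_j-\omega_0|^2-\tfrac14|\omega_{j+1}-\omega_j|^2 .
\end{align*}
The square bracket lies in $\delta\cI$. The term $\Theta(w_j)\omega_j$ need not, but $\Theta=O(\delta)$, and the second identity shows that its coefficient in \eqref{psik} is already quadratic. So the $j$th term of \eqref{psik} lies in $\delta p(w)+j\delta^2\cI^2+\delta^2\cI^2$. Summing over $j$,
$$
\psi_k=k\delta\,p+\la Z_k\nabla p,\nabla p\ra,
$$
where $Z_k$ is a regular sequence of matrices with $Z_0=0$ and $Z_1=O(\delta^2)$. Thus $Z_k=k\delta\,Q(k\delta)$, with $Q(\tau)$ uniformly smooth in $(\tau,s,w)$ and $Q(\delta)=O(\delta)$. It follows that $Q(\tau)=O(|\tau|+\delta)$, with all derivatives in $(s,w)$.

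\emph{Step 4: the change of variables.} Write $p(w+z)=p(w)+\nabla p\cdot z+\la P(w,z)z,z\ra$, with $P$ uniformly smooth. Since $Q$ is small, the implicit function theorem gives a uniformly smooth matrix $A(\tau,s,w)=O(|\tau|+\delta)$ that solves
$$
A+A^{\mathsf T}P(w,A\nabla p)A=Q .
$$
Put $\Psi_{\tau,s}(w)=w+A\nabla p(w)$. Then $p\circ\Psi_{\tau,s}=p+\la Q\nabla p,\nabla p\ra$. This map is close to the identity in $C^1$, so it is a local diffeomorphism with the required properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BY} M. Sh. Birman and D. R. Yafaev, \emph{Asymptotic behavior of the spectrum of the scattering matrix}, J. Soviet Math. 25 (1984).

\bibitem{BP} D. Bulger and A. Pushnitski, \emph{The spectral density of the scattering matrix for high energies}, Comm. Math. Phys. 316 (2012).

\bibitem{CV} F. Cardoso and G. Vodev, \emph{Uniform estimates of the resolvent of the Laplace--Beltrami operator on infinite volume Riemannian manifolds II}, Ann. Henri Poincar\'e 3 (2002).

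\bibitem{Da} K. Datchev, \emph{Quantitative limiting absorption principle in the semiclassical limit}, Geom. Funct. Anal. 24 (2014).

\bibitem{DGHH} K. Datchev, J. Gell-Redman, A. Hassell and P. Humphries, \emph{Approximation and equidistribution of phase shifts: spherical symmetry}, Comm. Math. Phys. 326 (2014).

\bibitem{DeG} J. Derezi\'nski and C. G\'erard, \emph{Scattering Theory of Classical and Quantum $N$-Particle Systems}, Springer, 1997.

\bibitem{DG} J. J. Duistermaat and V. Guillemin, \emph{The spectrum of positive elliptic operators and periodic bicharacteristics}, Invent. Math. 29 (1975).

\bibitem{GS} J. Galkowski and J. Shapiro, \emph{Semiclassical resolvent bounds for long range Lipschitz potentials}, arXiv:2010.01166.

\bibitem{GH} J. Gell-Redman and A. Hassell, \emph{The distribution of phase shifts for semiclassical potentials with polynomial decay}, Int. Math. Res. Not. (2020); arXiv:1509.03468.

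\bibitem{GHZ} J. Gell-Redman, A. Hassell and S. Zelditch, \emph{Equidistribution of phase shifts in semiclassical potential scattering}, J. London Math. Soc. 91 (2015).

\bibitem{HW} A. Hassell and J. Wunsch, \emph{The semiclassical resolvent and the propagator for non-trapping scattering metrics}, Adv. Math. 217 (2008).

\bibitem{Ho} L. H\"ormander, \emph{The spectral function of an elliptic operator}, Acta Math. 121 (1968).

\bibitem{In} M. Ingremeau, \emph{Equidistribution of phase shifts in trapped scattering}, J. Spectr. Theory 8 (2018).

\bibitem{Iv} V. Ivrii, \emph{100 years of Weyl's law}, Bull. Math. Sci. 6 (2016).

\bibitem{KKKL} J.-H. Kim, J.-W. Kim, S. Kim and S. Lee, \emph{Classical eikonal from Magnus expansion}, arXiv:2410.22988.

\bibitem{Na} S. Nakamura, \emph{Microlocal properties of scattering matrices}, Comm. Partial Differential Equations 41 (2016).

\bibitem{RT} D. Robert and H. Tamura, \emph{Semi-classical estimates for resolvents and asymptotics for total scattering cross-sections}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 46 (1987).

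\bibitem{Sa} Yu. Safarov, \emph{Fourier Tauberian theorems and applications}, J. Funct. Anal. 185 (2001).

\bibitem{Sh} J. Shapiro, \emph{Semiclassical resolvent bounds in dimension two}, Proc. Amer. Math. Soc. 147 (2019).

\bibitem{SY} A. V. Sobolev and D. R. Yafaev, \emph{Phase analysis in the problem of scattering by a radial potential}, Zap. Nauchn. Sem. LOMI 147 (1985).

\bibitem{To} J.-C. Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables I}, Ann. Inst. Fourier 18 (1968).

\bibitem{Wa} S. J. Wallace, \emph{Eikonal expansion}, Ann. Physics 78 (1973).

\bibitem{Ya} D. R. Yafaev, \emph{Mathematical Scattering Theory: Analytic Theory}, Amer. Math. Soc., 2010.

\bibitem{Zi} L. Zielinski, \emph{Sharp semiclassical estimates for the number of eigenvalues below a degenerate critical level}, arXiv:math/0702665.

\bibitem{Zw} M. Zworski, \emph{Semiclassical Analysis}, Amer. Math. Soc., 2012.

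\end{thebibliography}

\end{document}
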